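\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{{\mathbb R}}
\newcommand{\rd}{{\mathbb R^d}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\KK}{{\mathcal K}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Fractional and higher order Cauchy problems]{\bf The exact range of equivalence between fractional and higher order Cauchy problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Markov process run on the clock of an inverse stable subordinator of
index $\beta=m/n$ solves a fractional Cauchy problem. It also solves a
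problem of integer order in time that involves the $n$th power of the
generator. The second problem can have further solutions. We determine
exactly when this happens, for every strongly continuous semigroup, in
terms of orbits with extremal decay. The two problems are equivalent for
all semigroups if and only if $\beta$ is one of $2/3,4/5,6/7,\ldots$. For
every other rational order, the equivalence fails for a diffusion on the
line with smooth bounded coefficients. We also find the exact range of $p$
for which it holds for all symmetric Markov semigroups on $L^p$. In the
Brownian time case $\beta=1/2$, this range is $4-2\sqrt2<p<4+2\sqrt2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper decides when two equations that govern the same subordinated
process have the same solutions. The first is the fractional Cauchy problem
$\partial_t^\beta u=Lu$, where $L$ generates a Markov process. It describes
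scaling limits of continuous time random walks with long waiting times
\cite{BM,MS}. The second has integer order in time, and involves a power of
$L$. It first appeared in the study of Brownian time processes and iterated
Brownian motion \cite{AZ,DeB}, which model diffusion in a crack \cite{BK}.
Baeumer, Meerschaert and Nane \cite{BMN} discovered that the solution of the
fractional problem with $\beta=1/2$ solves the Brownian time equation, and
they found analogous equations for $\beta=1/n$.

To replace one equation by the other, one must also know that the higher
order problem has no other solution. This is not automatic, since $L^n$ is
usually not a generator. Uniqueness was proved in \cite{BMN} for L\'evy
processes on $L^1(\rd)$, and disproved there for the shift on a half-line.
The authors conjectured that it extends to some class of Markov generators
with a variable symbol $\psi(k,x)$. Later work established uniqueness for
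killed Brownian motion in smooth bounded domains \cite{MNV,Nane}, and showed
that the fractional solution satisfies the higher order equation in general
Banach spaces \cite{KL,LCL}.

We treat every rational $\beta=m/n$ in $(0,1)$, every strongly continuous
semigroup and every initial value, with no growth condition on the
solutions. Theorem \ref{criterion} gives a necessary and sufficient condition
for equivalence. When $\beta=1/2$, it says that the equivalence fails exactly
when some nonzero orbit of the semigroup is bounded and holomorphic in a
right-angled sector and has Gaussian decay. Theorem \ref{classes} confirms
the conjecture of \cite{BMN} for stable generators of index $\alpha>1$ with
bounded measurable lower order terms, and for all symmetric processes with a
bounded transition density. Theorem \ref{diffusion} shows that smoothness and
boundedness of the coefficients are not enough. It also shows that the orders
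$\beta=2k/(2k+1)$ are the only ones for which no hypothesis is needed.

The most delicate case is that of a general reversible process. Theorem
\ref{range} shows that the equivalence holds for all symmetric Markov
semigroups on $L^p$ if and only if $\arcsin|1-2/p|$ is smaller than
$m\pi/(2n)$ for even $n$, or $(m+2)\pi/(2n)$ for odd $n$. To prove necessity,
including the endpoints, we construct a symmetric Markov generator with a
holomorphic family of eigenfunctions that fills the largest sector allowed on
$L^p$.

\section{Background}

Throughout, $\beta=m/n$, where $1\le m<n$ are relatively prime integers, and
$T(t)$ is a strongly continuous semigroup with generator $L$ on a complex
Banach space $\BB$. The example to keep in mind is $T(t)f(x)=E_x[f(X(t))]$
for a Markov process $X$. Write
\[
J^\alpha u(t)=\frac1{\Gamma(\alpha)}\int_0^t(t-r)^{\alpha-1}u(r)\,dr,
\qquad \tilde u(s)=\int_0^\infty e^{-st}u(t)\,dt .
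\]
The fractional Cauchy problem $\partial_t^\beta u=Lu$, $u(0)=f$, with the
Caputo derivative, has the integrated form
\begin{equation}\label{frac}
u=f+LJ^\beta u .
\end{equation}
For each $f\in\BB$, its unique continuous solution is
\begin{equation}\label{soln}
u(t)=E[T(E_t)f],
\end{equation}
where $E_t$ is the inverse of the standard $\beta$-stable subordinator; see
\cite[Theorem 3.1]{BM} and \cite[Theorem 3.1]{Baj}.

Repeated substitution of \eqref{frac} into itself leads to the \emph{higher
order problem}
\begin{equation}\label{high}
u(t)=\sum_{j=0}^{n-1}\frac{t^{j\beta}}{\Gamma(1+j\beta)}L^jf+L^nJ^mu(t).
\end{equation}
This is the integrated form of
\begin{equation}\label{highdiff}
\frac{\partial^mu}{\partial t^m}
=\sum_{j=1}^{n-1}\frac{t^{j\beta-m}}{\Gamma(1+j\beta-m)}L^jf+L^nu .
\end{equation}
For $m=1$ the initial condition is $u(0)=f$, and we recover the equations of
\cite{BMN,Nane}. In particular, $\beta=1/2$ gives the Brownian time equation
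$\partial_tu=Lf/\sqrt{\pi t}+L^2u$.

Fix a resolvent $R=(\lambda_0-L)^{-1}$. We call a continuous function
$u:[0,\tau]\to\BB$ a solution of \eqref{high} if the equation holds after
$R^n$ is applied, that is, with $R^nu$ on the left and with the bounded
operators $L^jR^n$ in place of $L^j$ on the right. This makes sense for all
$f\in\BB$, and it includes all classical solutions. Apply $L^jR^nJ^{j\beta}$
to \eqref{frac} and sum over $0\le j<n$ to see that \eqref{soln} is always a
solution.

We say that the two problems are \emph{equivalent} if, for every $f\in\BB$
and $\tau>0$, the function \eqref{soln} is the only solution of \eqref{high}
on $[0,\tau]$. A \emph{null solution} is a function $v:[0,\tau]\to D(L^n)$,
continuous in the graph norm, such that
\begin{equation}\label{null}
v=L^nJ^mv .
\end{equation}
If $u_1,u_2$ solve \eqref{high}, then $R^n(u_1-u_2)$ is a null solution.
Conversely, a null solution can be added to any solution of \eqref{high}.
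Hence the problems are equivalent if and only if all null solutions vanish.

Let $\Sigma_\varphi=\{\lambda\ne0:|\arg\lambda|<\varphi\}$ and
\[
\Theta=\{\theta\in(-\pi,\pi]:e^{in\theta}=(-1)^n\}.
\]
The smallest value of $|\theta|$ on $\Theta$ is $\theta_0=0$ for even $n$, and
$\theta_0=\pi/n$ for odd $n$. The critical angle for our problem is
\begin{equation}\label{kappa}
\kappa(\beta)=\theta_0+\frac{\beta\pi}2=
\begin{cases} m\pi/(2n),& n\text{ even},\\ (m+2)\pi/(2n),& n\text{ odd}.
\end{cases}
\end{equation}
Note that $\kappa(\beta)>\pi/2$ if and only if $\beta=2k/(2k+1)$ for some
integer $k\ge1$.

Given $0\le\varphi\le\pi/2$, we say that $L$ has \emph{angle at most
$\varphi$} if, whenever $\varphi<|\vartheta|\le\pi$, the operator
$(re^{i\vartheta}+L)^{-1}$ exists for large $r$ and its norm grows at most
polynomially as $r\to\infty$. Every generator has angle at most $\pi/2$, and
a self-adjoint generator has angle $0$.

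A \emph{symmetric Markov semigroup} on a $\sigma$-finite measure space is a
strongly continuous semigroup of self-adjoint, positivity preserving
operators on $L^2$ that are contractions in the supremum norm. As in
\cite{Davies}, killing is allowed. Such a semigroup acts on $L^p$ for all
$1\le p<\infty$. Put
\[
\varphi_p=\arcsin|1-2/p| .
\]
Liskevich and Perelmuter \cite{LP} proved that, for $1<p<\infty$, the
semigroup is holomorphic and contractive on $L^p$ in the sector
$|\arg t|<\pi/2-\varphi_p$; see also \cite[Theorem 1]{HKV}. Thus its
generator on $L^p$ has angle at most $\varphi_p$. This is trivially true for
$p=1$ as well.

\begin{remark}
The uniqueness proofs in \cite[Theorems 3.6 and 3.9]{BMN} and in
\cite{MNV,Nane} diagonalize $L$, by a Fourier transform or an eigenfunction
expansion. The conjecture mentioned above is \cite[Remark 3.8]{BMN}. We use
the numbering of the arXiv version of that paper. Keyantuo and Lizama
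\cite{KL}, and Li, Chen and Li \cite{LCL}, showed for $\beta=1/n$ that the
passage from \eqref{frac} to \eqref{high} is valid for abstract generators.
Our concern is the passage in the opposite direction.
\end{remark}

\begin{remark}
Several of our tools are classical. The Phragm\'en--Lindel\"of argument in
Lemma \ref{split} is that of Lyubich's uniqueness theorem \cite{Lyu}, applied
to one factor of the equation at a time. The use of holomorphic families of
eigenvectors to produce null solutions goes back to Hille
\cite[Chapter XXIII]{HP}. Theorem \ref{diffusion} rests on the fact, due to
Davies and Simon \cite{DS}, that the Ornstein--Uhlenbeck operator on $L^1$
has a half-plane of eigenvalues. Voigt \cite{Voigt} showed that the angle
$\varphi_p$ cannot be improved, but this alone does not produce null
solutions. The use of a sharply peaked Bergman kernel in Theorem \ref{family}
is in the spirit of Coifman and Rochberg \cite{CR}.
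\end{remark}

\section{Main results}

We begin by factoring \eqref{null} into $n$ fractional equations, one for
each $n$th root of unity. Constants $c,C>0$ may change from line to line.

\begin{lemma}\label{split}
Let $v$ be a null solution on $[0,\tau]$, and for $\theta\in\Theta$ put
\[
v_\theta=\frac1n\sum_{j=0}^{n-1}(-e^{i\theta}LJ^\beta)^jv .
\]
Then $v=\sum_\theta v_\theta$, each $v_\theta$ is continuous with values in
$D(L)$, and
\begin{equation}\label{factor}
v_\theta=-e^{i\theta}J^\beta Lv_\theta .
\end{equation}
If $L$ has angle at most $\varphi$ and $|\theta|+\beta\pi/2>\varphi$, then
$v_\theta=0$.
\end{lemma}

\begin{proof}
The numbers $-e^{i\theta}$ are the $n$th roots of unity. Hence
$\sum_\theta v_\theta=v$ and
\[
(I+e^{i\theta}LJ^\beta)v_\theta=n^{-1}(I-L^nJ^m)v=0 .
\]
For the last assertion, extend $v_\theta$ by zero for $t>\tau$, and let
$w=v_\theta+e^{i\theta}J^\beta Lv_\theta$. This function is bounded on
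$[0,\infty)$ and vanishes on $[0,\tau]$. For $\re s>0$ we get
\[
(e^{-i\theta}s^\beta+L)\tilde v_\theta(s)=e^{-i\theta}s^\beta\tilde w(s),
\qquad \|\tilde w(s)\|\le Ce^{-\tau\re s}/\re s .
\]
By hypothesis, there is a $\vartheta\in(-\pi/2,\pi/2)$ for which
$e^{i(\beta\vartheta-\theta)}$ lies outside the sector
$|\arg\lambda|\le\varphi$. Then $\Psi(s)=e^{s\tau}\tilde v_\theta(s)$ grows
at most polynomially on the ray $\arg s=\vartheta$. Now $\Psi$ is entire of
exponential type, and it is bounded for $\re s\le0$. The ray divides the
right half-plane into two sectors of opening less than $\pi$. The
Phragm\'en--Lindel\"of theorem shows that $\Psi$ has polynomial growth in the
plane, so it is a polynomial. Since $\Psi(s)\to0$ as $s\to-\infty$, we
conclude that $\Psi=0$ and $v_\theta=0$.
\end{proof}

Our first theorem expresses the obstruction to equivalence in terms of the
semigroup alone. Define the closed sector
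\[
S_\theta=\{re^{i\vartheta}:r\ge0,\ |\vartheta-\theta|\le(1-\beta)\pi/2\}.
\]

\begin{theorem}\label{criterion}
The problems \eqref{frac} and \eqref{high} fail to be equivalent if and only
if there exist $\theta\in\Theta$ with $|\theta|\le(1-\beta)\pi/2$, and a
nonzero $f\in\BB$, with the following property. The orbit $T(y)f$, $y\ge0$,
extends to a bounded continuous function $F:S_\theta\to\BB$ that is
holomorphic in the interior and satisfies
\begin{equation}\label{decay}
\|F(re^{i\theta})\|\le C\exp\big(-cr^{1/(1-\beta)}\big),\qquad r\ge0,
\end{equation}
for some $c,C>0$.
\end{theorem}

\begin{proof}
Suppose first that there is a nonzero null solution on $[0,\tau]$. Then
$v_\theta(t_0)\ne0$ for some $\theta\in\Theta$ and $0<t_0\le\tau$. Lemma
\ref{split} with $\varphi=\pi/2$ gives $|\theta|\le(1-\beta)\pi/2$. Fix
$\beta<\alpha<1$ and $\varepsilon>0$, and for $z\in\mathbb C$ let
\[
g_z(t)=\frac1{2\pi i}\int_{\re s=\sigma}
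\exp(st-\varepsilon s^\alpha-zs^\beta)\,ds .
\]
Since $\re s^\alpha\ge|s|^\alpha\cos(\alpha\pi/2)$, the integral converges and
does not depend on $\sigma>0$. It is entire in $z$, smooth in $t$, and zero
for $t\le0$. Comparing Laplace transforms gives
$J^\beta\partial_zg_z=-g_z$. Define the entire function
\[
F(y)=\int_0^{t_0}g_{ye^{-i\theta}}(t_0-r)\,v_\theta(r)\,dr .
\]
With $z=ye^{-i\theta}$, equation \eqref{factor} yields
\[
F'(y)=e^{-i\theta}(\partial_zg_z*v_\theta)(t_0)
=-(J^\beta\partial_zg_z*Lv_\theta)(t_0)=LF(y).
\]
Hence $F(y)=T(y)f$ for $y\ge0$, where $f=F(0)$. The function $g_0$ is a
stable probability density that concentrates at the origin as
$\varepsilon\to0$. So $f\ne0$ for small $\varepsilon$, which we now fix.

For $0\le t\le\tau$ we have
\[
|g_z(t)|\le C\exp\Big(\sigma\tau-\inf_{\re s=\sigma}\re(zs^\beta)\Big),
\]
with $C$ independent of $\sigma$ and $z$. If $|\arg z|\le(1-\beta)\pi/2$,
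then the infimum is nonnegative, so $F$ is bounded on $S_\theta$. If $z=r>0$,
then the infimum is $r\sigma^\beta$, because
$\cos\beta\vartheta\ge(\cos\vartheta)^\beta$ for $|\vartheta|<\pi/2$.
Minimizing $\sigma\tau-r\sigma^\beta$ over $\sigma$ gives \eqref{decay}.

Conversely, let $\theta$, $f$ and $F$ be as in the statement. After replacing
$f$ and $F$ by $R^nf$ and $R^nF$, we may assume that the hypotheses hold in
the graph norm of $L^n$, and we use that norm below. The identity
$F(y)=f+\int_0^yLF$ holds for $y\ge0$. It extends to $S_\theta$ by the
identity theorem, combined with reflection if the positive axis is an edge of
$S_\theta$. By \eqref{decay}, the function
\[
G(\lambda)=\int_0^{\infty e^{i\theta}}e^{-\lambda y}F(y)\,dy
\]
is entire, and
\begin{equation}\label{G}
(\lambda-L)G(\lambda)=f,\qquad \|G(\lambda)\|\le C\exp(C|\lambda|^{1/\beta}).
\end{equation}
If $y_0\in S_\theta$ is a unit vector and $\re(\lambda y_0)>0$, then Cauchy's
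theorem and analytic continuation show that $G(\lambda)$ equals the same
integral along the ray through $y_0$. Thus
$\|G(\lambda)\|\le C/\re(\lambda y_0)$. Put $\lambda(s)=-e^{-i\theta}s^\beta$
and $\Lambda=\{\lambda(s):\re s\ge0\}$. Choosing the best $y_0$, we obtain
\begin{equation}\label{outside}
\|G(\lambda)\|\le C/\dist(\lambda,\Lambda),\qquad\lambda\notin\Lambda .
\end{equation}

Let $U=\{\re s>-1\}\setminus(-1,0]$. A point $\lambda\notin\lambda(U)$ with
$|\lambda|>1$ has angular distance at least
$\beta\arcsin(|\lambda|^{-1/\beta})$ from $\Lambda$. For such points,
\eqref{outside} gives
\begin{equation}\label{outside2}
\|G(\lambda)\|\le C|\lambda|^{1/\beta-1}.
\end{equation}
Hence $H(s)=G(\lambda(s))$ has exponential type in $U$, and its boundary
values are bounded by $C|s+2|$. Let
\[
\tau=\max\Big\{0,\ \limsup_{\sigma\to\infty}\sigma^{-1}\log\|H(\sigma)\|\Big\}.
\]
For $\varepsilon>0$, the function $e^{-(\tau+\varepsilon)(s+1)}H(s)/(s+2)$ is
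bounded on the positive axis. By the Phragm\'en--Lindel\"of theorem, it is
bounded in the two quadrants $\re s>-1$, $\pm\im s>0$. It is therefore bounded
in $U$ by its supremum on the boundary. Letting $\varepsilon\to0$ gives
\begin{equation}\label{H}
\|H(s)\|\le C|s+2|\,e^{\tau\re s},\qquad s\in U .
\end{equation}
If $\tau=0$, then \eqref{outside2} and \eqref{H} show that $G$ is a
polynomial. It vanishes by \eqref{outside}, and then \eqref{G} gives $f=0$.
So $\tau>0$.

Now define
\[
v(t)=\frac1{2\pi i}\int_{\re s=1}e^{s(t-\tau)-\sqrt s}H(s)\,ds .
\]
By \eqref{H}, $v$ is smooth with values in $D(L^n)$, is $O(e^t)$, and vanishes
for $t\le0$. Its Laplace transform is $e^{-\tau s-\sqrt s}H(s)$. If $v$
vanished on $[0,\tau]$, we would have $H(\sigma)=O(e^{\sqrt\sigma})$ as
$\sigma\to\infty$, contradicting $\tau>0$. Finally, $\lambda(s)^n=s^m$, so
\eqref{G} implies
\[
(s^m-L^n)H(s)=\sum_{j=0}^{n-1}\lambda(s)^{n-1-j}L^jf .
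\]
The inverse Laplace transform of $s^{j\beta}e^{-\tau s-\sqrt s}$ vanishes for
$t\le\tau$. Hence $\partial_t^mv=L^nv$ for $t\le\tau$, and $v$ is a nonzero
null solution on $[0,\tau]$.
\end{proof}

\begin{remark}
For $\beta=1/2$, the only admissible angle is $\theta=0$. The equivalence then
fails exactly when some nonzero orbit is bounded and holomorphic for
$|\arg y|<\pi/4$, continuous up to the edges, and $O(e^{-cy^2})$ on the
positive axis. For the shift on $L^1(\rr^+)$, the orbit of $e^{-x^2}$ has
these properties. This explains the counterexample in \cite{BMN}.
\end{remark}

\begin{corollary}\label{angle}
If $L$ has angle at most $\varphi<\kappa(\beta)$, then \eqref{frac} and
\eqref{high} are equivalent. In particular, they are equivalent for every
strongly continuous semigroup when $\beta=2k/(2k+1)$.
\end{corollary}

\begin{proof}
Every $\theta\in\Theta$ satisfies $|\theta|+\beta\pi/2\ge\kappa(\beta)$. Now
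apply Lemma \ref{split}.
\end{proof}

We turn to Markov processes. Part (a) of the next theorem extends
\cite[Theorems 3.6 and 3.9]{BMN}. Parts (b) and (c) give classes with variable
symbols for which the conjecture of that paper holds.

\begin{theorem}\label{classes}
The problems \eqref{frac} and \eqref{high} are equivalent for every rational
$\beta\in(0,1)$ in each of the following cases.
\begin{enumerate}
\item[(a)] $T(t)$ is the semigroup of a L\'evy process, acting on $L^p(\rd)$
with $1\le p<\infty$, or on $C_0(\rd)$.
\item[(b)] $T(t)$ is a symmetric Markov semigroup acting on $L^p$,
$1\le p<\infty$, and $T(t_0)$ maps $L^p$ boundedly into $L^2$ for some
$t_0>0$.
\item[(c)] $L$ acts on $L^p(\rd)$, $1\le p<\infty$, with the domain of
$(-\Delta)^{\alpha/2}$ and the symbol
\[
\psi(k,x)=-|k|^\alpha+ik\cdot b(x)+\int(e^{ik\cdot y}-1)\,j(x,y)\,\phi(dy).
\]
Here $1<\alpha\le2$, the functions $b$ and $j\ge0$ are bounded and
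measurable, and $\int\min\{1,|y|\}\,\phi(dy)<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $v$ be a null solution. Take Schwartz functions $\eta,\eta_1$ whose
Fourier transforms have compact support, with $\hat\eta_1=1$ on the support of
$\hat\eta$. Convolution commutes with $T(t)$, so $w=\eta*v$ is a null
solution, and $w=\eta_1*w$. Schwartz functions belong to the domain of the
generator on $L^1(\rd)$. Hence convolution with $L\eta_1$ is a bounded
operator $B$, and $L^nw=B^nw$. Gronwall's inequality applied to
$w=B^nJ^mw$ gives $w=0$. Let $\eta$ run through an approximate identity to get
$v=0$.

(b) Suppose that $f$ and $F$ are as in Theorem \ref{criterion}. Then
$T(t_0)F$ extends the orbit of $T(t_0)f$ in $L^2$, with bounds of the same
form. The generator on $L^2$ has angle $0$. So Corollary \ref{angle} and
Theorem \ref{criterion}, applied on $L^2$, force $T(t_0)f=0$. Thus $F(y)=0$
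for $y\ge t_0$. By the identity theorem $F=0$, which contradicts $f\ne0$.

(c) Write $L=L_0+B$ with $L_0=-(-\Delta)^{\alpha/2}$. Then
$\|Bf\|_p\le C(\|f\|_p+\|\nabla f\|_p)$. The gradient of the stable density at
time $t$ has $L^1$ norm $Ct^{-1/\alpha}$, so
\[
\|B(r-L_0)^{-1}\|\le C(r^{-1}+r^{1/\alpha-1})\to0\quad\text{as }r\to\infty .
\]
The operator $-\Delta$ is sectorial of angle $0$ on $L^p(\rd)$, and so is its
power $-L_0$ \cite[Proposition 3.1.2]{Haase}. That is,
$\lambda(\lambda+L_0)^{-1}$ is bounded outside each $\Sigma_\varphi$,
$\varphi>0$. By the resolvent identity, $\|B(\lambda+L_0)^{-1}\|\to0$ as
$\lambda\to\infty$ outside $\Sigma_\varphi$. A Neumann series now shows that
$L$ generates a holomorphic semigroup and has angle $0$. Apply Corollary
\ref{angle}.
\end{proof}

\begin{remark}
The hypothesis in (b) holds for $1\le p\le2$ if the transition density is
bounded at some time, and for $p\ge2$ if the measure is finite. This covers
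the symmetric stable-like processes of \cite{CK} on $L^1(\rd)$. It also covers
symmetric uniformly elliptic operators in divergence form, with bounded
measurable coefficients and Dirichlet conditions on an arbitrary open set
\cite{Davies}. If the open set is bounded, all $1\le p<\infty$ are allowed,
and no regularity of the boundary is needed.
\end{remark}

Our counterexamples come from the following lemma. The null solutions that it
provides are smooth, global in time and exponentially bounded, so none of
these side conditions restores uniqueness.

\begin{lemma}\label{eigen}
Let $\kappa(\beta)\le\varphi\le\pi/2$. Suppose that $V:\Sigma_\varphi\to\BB$
is holomorphic and not identically zero, that $V(\lambda)\in D(L)$ with
$LV(\lambda)=-\lambda V(\lambda)$, and that
\begin{equation}\label{growth}
\|V(\lambda)\|\le C(\varphi-|\arg\lambda|)^{-N}\exp(|\lambda|^b),
\qquad|\lambda|\ge1,
\end{equation}
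for some $N\ge0$ and $0<b<1/\beta$. Then $\partial_t^mv=L^nv$ has a nonzero
smooth solution on $\rr$ that vanishes for $t\le0$ and is $O(e^t)$. In
particular, \eqref{frac} and \eqref{high} are not equivalent.
\end{lemma}

\begin{proof}
For $\re s\ge1$ let $\lambda(s)=e^{i\theta_0}s^\beta$. Then
$(-\lambda(s))^n=s^m$, and \eqref{kappa} gives
\[
\varphi-|\arg\lambda(s)|\ge\beta(\pi/2-|\arg s|)\ge\beta/|s| .
\]
Choose $b\beta<\alpha<1$. The function $e^{-s^\alpha}V(\lambda(s))$ is not
identically zero, and it decays faster than any power of $|s|$ in this
half-plane. Its inverse Laplace transform is the required solution.
\end{proof}

\begin{theorem}\label{diffusion}
Suppose that $\beta$ is not of the form $2k/(2k+1)$. Then \eqref{frac} and
\eqref{high} are not equivalent for the diffusion with symbol
\[
\psi(k,x)=-k^2\sech^2x+ik\tanh^3x,
\]
whose semigroup is uniformly bounded on $C_0(\rr)$ and on each $L^p(\rr)$,
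$1\le p<\infty$. The failure occurs on each of these spaces. It also occurs
for the Ornstein--Uhlenbeck semigroup on $L^1$ of the Gaussian measure.
\end{theorem}

\begin{proof}
In the variable $y=\sinh x$, the generator becomes $\partial_y^2+y\partial_y$,
and Lebesgue measure becomes $w(y)\,dy$ with $w(y)=(1+y^2)^{-1/2}$. If $Z$ is
standard normal, then
\[
T(t)f(y)=E\,f\big(e^t(y+\sqrt{1-e^{-2t}}\,Z)\big).
\]
The inequalities $w(y+z)\le(1+|z|)w(y)$ and $e^{-t}w(e^{-t}y)\le w(y)$ show
that $T(t)$ is uniformly bounded on $L^1(w\,dy)$. It is a Feller semigroup, so
by interpolation it is uniformly bounded on each $L^p(w\,dy)$. Strong
continuity there follows by approximation with compactly supported continuous
functions.

Take a nonzero Schwartz function $h$ whose Fourier transform is supported in
$1\le|k|\le2$, and put
\[
q_r(y)=E\,h(e^r(y+Z)),\qquad r\in\rr .
\]
Adding independent normal variables gives $T(t)q_r=q_{r+t}$. For $r\le0$, the
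first inequality for $w$ gives the middle one of the bounds
\[
\|q_r\|_\infty\le C,\qquad\|q_r\|_{L^1(w\,dy)}\le C(1+|r|),\qquad
\|q_r\|_{L^1(dy)}\le Ce^{-r},
\]
and the other two are immediate. For $r\ge0$, the Fourier transform
$e^{-r}\hat h(e^{-r}k)e^{-k^2/2}$ of $q_r$ is supported in
$e^r\le|k|\le2e^r$. Therefore
\[
\sup_y\,(1+y^2)|q_r(y)|\le C\exp(-e^{2r}/4).
\]
It follows that $V(\lambda)=\int_\rr e^{\lambda r}q_r\,dr$ converges for
$\re\lambda>0$, both in $C_0(\rr)$ and in $L^p(w\,dy)$. It is holomorphic, it
is not identically zero by uniqueness of Fourier transforms, and
$T(t)V(\lambda)=e^{-\lambda t}V(\lambda)$. It satisfies \eqref{growth} with
$\varphi=\pi/2$, $N=2$ and any $b>1$. Since $\kappa(\beta)\le\pi/2$, Lemma
\ref{eigen} applies.

The semigroup $e^tT(t)$ on $L^1(dy)$ evolves the probability densities of the
Ornstein--Uhlenbeck process. Division by the Gaussian density identifies it
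isometrically with the Ornstein--Uhlenbeck semigroup on $L^1$ of the Gaussian
measure. The same argument applies to it, with $e^rq_r$ in place of $q_r$.
\end{proof}

For $1<p<\infty$ the Ornstein--Uhlenbeck semigroup has discrete spectrum on
$L^p$, and we need a different example. The idea of the next proof is to write
down a non-symmetric operator with the desired eigenfunctions, and then to
recover it as a restriction of a symmetric Markov generator on a larger space.

\begin{theorem}\label{family}
Let $1<p<\infty$, $p\ne2$. There is a symmetric Markov semigroup whose
generator $L$ on $L^p$ has a nonzero holomorphic family of eigenfunctions
\[
LV(\lambda)=-\lambda V(\lambda),\qquad\lambda\in\Sigma_{\varphi_p},
\]
with $\|V(\lambda)\|_p\le C(\varphi_p-|\arg\lambda|)^{-N}$ for $|\lambda|\ge1$
and some $N$.
\end{theorem}

\begin{proof}
Write $\varphi=\varphi_p$ and $\gamma=2\varphi/\pi\in(0,1)$. The map
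$z\mapsto z^\gamma$ takes $\Pi=\{\re z>0\}$ onto $\Sigma_\varphi$. Equip $\Pi$
with the hyperbolic metric $|dz|/\re z$, its distance $d$, and its area
measure $\nu$. Put
\[
\delta(z)=\re z/|z|,\qquad\rho(z)=|z|^\gamma\delta(z).
\]
The functions $\log\re z$ and $\log|z|$ are $1$-Lipschitz for $d$. Hence
$\log\delta$ and $\log\rho$ are $2$-Lipschitz. Integrating the derivative of
$z^\gamma$ along a geodesic gives
\begin{equation}\label{lip}
|(z')^\gamma-z^\gamma|\le\rho(z)\big(e^{2d(z,z')}-1\big).
\end{equation}
The constants $C$ in Steps 1--3 depend only on $p$.

\smallskip
\emph{Step 1: approximate eigenfunctions.} Let $A=\partial_r^2+\partial_r$. It
generates a symmetric Markov semigroup on $(\rr,e^r\,dr)$, and this measure is
invariant. Set $t_p=\sqrt{p-1}/p$, so that $\cos\varphi=2t_p$. For
$\zeta=1/p\pm it_p$ we have
\[
\zeta-\zeta^2=2t_p^2\pm it_p(1-2/p),
\]
and these two numbers are $t_pe^{i\varphi}$ and $t_pe^{-i\varphi}$ in some
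order. Choose $\zeta(z)$ so that $\mu(z)=\zeta(z)-\zeta(z)^2$ equals
$t_pe^{i\varphi}$ when $\im z\ge0$, and $t_pe^{-i\varphi}$ otherwise. Then
\[
z^\gamma=a(z)\mu(z)+c(z),\qquad
c(z)=|z|^\gamma\,\frac{\sin(\varphi-\gamma|\arg z|)}{\sin\varphi},
\]
with $0\le a(z)\le C|z|^\gamma$. For the rest of the proof, $c$ denotes this
function. Since $\gamma\sin t\le\sin\gamma t\le\sin t$ on $[0,\pi/2]$, we have
\begin{equation}\label{crho}
\gamma\rho\le c\le\rho/\sin\varphi .
\end{equation}

Let $\chi(r)=(1+r^2)^{-1}$. For $0<\varepsilon<1$, define
\[
e_z(r)=e^{-\zeta(z)r}\chi(\varepsilon\delta(z)r).
\]
Because $|\chi'|+|\chi''|\le C\chi$, we can write
$Ae_z=-(\mu(z)+\mathcal E(z,r))e_z$, where
$|\mathcal E|\le C\varepsilon\delta$. Thus
\begin{equation}\label{approx}
(aA-c)e_z=-(z^\gamma+a\mathcal E)e_z,\qquad|a\mathcal E|\le C\varepsilon c .
\end{equation}
We also have
\begin{equation}\label{ratio}
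\|e_z\|^p_{L^p(e^rdr)}=\frac{C}{\varepsilon\delta(z)},\qquad
\Big|\frac{e_z(r)}{e_{z'}(r)}\Big|\le e^{4d(z,z')} .
\end{equation}

\smallskip
\emph{Step 2: exact eigenfunctions for a non-symmetric operator.} For a large
integer $K$, let
\[
\KK(s,z)=\Big(\frac{2\sqrt{\re s\,\re z}}{s+\bar z}\Big)^K,\qquad
|\KK(s,z)|=\cosh\big(d(s,z)/2\big)^{-K}.
\]
The reproducing formula for the weighted Bergman space of $\Pi$ states that
\[
G(s)=\frac{K-1}{4\pi}\int_\Pi\KK(s,z')G(z')\,\nu(dz')
\]
whenever $G\in L^2(\nu)$ and $(\re s)^{-K/2}G(s)$ is holomorphic. Apply it to
$G(s)=(s^\gamma-z^\gamma)\KK(s,z)$ to get
\begin{equation}\label{repro}
(s^\gamma-z^\gamma)\KK(s,z)=\int_\Pi b(z,z')\KK(s,z')\,\nu(dz'),
\end{equation}
where $b(z,z')=\frac{K-1}{4\pi}((z')^\gamma-z^\gamma)\KK(z',z)$. On
$\Pi\times\rr$, define
\begin{align*}
F_s(z,r)&=(\re s)^{-K/2}\KK(s,z)e_z(r),\\
QF(z,r)&=a(z)\mathcal E(z,r)F(z,r)
-\int_\Pi b(z,z')\frac{e_z(r)}{e_{z'}(r)}F(z',r)\,\nu(dz').
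\end{align*}
Then $F_s(z,r)$ is holomorphic in $s\in\Pi$, and \eqref{approx} and
\eqref{repro} give
\begin{equation}\label{exact}
(aA-c+Q)F_s=-s^\gamma F_s .
\end{equation}

By \eqref{lip}, \eqref{crho} and \eqref{ratio}, the integral kernel of $Q$ is
bounded in modulus by $\min\{c(z),c(z')\}\,\Phi(d(z,z'))$, where
\[
\Phi(d)=CK(e^{2d}-1)e^{6d}\cosh(d/2)^{-K}.
\]
In the radial variable $u=\cosh(d/2)$, the measure $\nu$ becomes
$8\pi u\,du$. The factor $(e^{2d}-1)e^{6d}$ is continuous in $u$, vanishes at
$u=1$, and has polynomial growth. Hence
$\int\Phi(d(z,z'))\,\nu(dz')\to0$ as $K\to\infty$. Given any $\eta>0$, we can
therefore choose $\varepsilon$ and $K$ so that
\begin{equation}\label{small}
|a\mathcal E|\le\eta c,\qquad\int_\Pi\Phi(d(z,z'))\,\nu(dz')\le\eta .
\end{equation}

\smallskip
\emph{Step 3: symmetry and positivity.} Give $j\in\zz$ the mass
$\varpi_j=2^{4p|j|/(p-2)}$, and let
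\[
(Pg)_j=\frac23\sum_\pm\Big(\frac{\varpi_{j\pm1}}{\varpi_j}\Big)^{1/2}g_{j\pm1}.
\]
This operator is symmetric and positivity preserving. Its row sums are bounded
by some $M=M(p)$, so its norm on each $\ell^q(\varpi)$ is at most $M$. The
sequence $g_j=(2i)^j\varpi_j^{-1/2}$ satisfies
\[
Pg=ig,\qquad\sum_j|g_j|^p\varpi_j=\sum_j2^{pj-2p|j|}<\infty .
\]
On the cyclic group $\zz/4$ with counting measure, let $(Sh)(l)=h(l+1)$ and
$\omega(l)=i^l$. Then $S^*=S^{-1}$ and $S\omega=i\omega$.

Write $Q=Q_1+iQ_2$, where $Q_1=(Q+Q^*)/2$ and $Q_2=(Q-Q^*)/(2i)$. Here $Q^*$
is the formal adjoint, formed by conjugating the multiplier and taking the
conjugate transpose of the kernel. Every complex number satisfies
\[
\xi=\sum_{l=0}^3i^l\big(\re(i^{-l}\xi)\big)^+ .
\]
Apply this to the multiplier and the kernel of $Q_\iota$, $\iota=1,2$, to
write $Q_\iota=\sum_li^lQ_{\iota,l}$. Each $Q_{\iota,l}$ preserves positivity
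and obeys the bounds found for $Q$, and $Q_{\iota,l}^*=Q_{\iota,-l}$ with
indices modulo $4$.

Let $\Omega=\Pi\times\rr\times\zz\times\zz/4$ with the product measure, and put
\[
W=\sum_{l=0}^3\big(Q_{1,l}\otimes I+Q_{2,l}\otimes P\big)\otimes S^l .
\]
Then $W$ is symmetric and positivity preserving, and
\begin{equation}\label{lift}
W(F\otimes g\otimes\omega)=(QF)\otimes g\otimes\omega .
\end{equation}
Fix $\eta=1/(16(1+M))$, and then fix $\varepsilon$ and $K$ as in
\eqref{small}. Schur's test gives
\begin{equation}\label{schur}
\|Wf\|_q\le\tfrac12\|cf\|_q\quad(1\le q<\infty),\qquad W1\le c/2 .
\end{equation}

\smallskip
\emph{Step 4: the semigroup.} The operators $e^{-tc(z)}e^{ta(z)A}$, acting in
the variable $r$, form a symmetric Markov semigroup on $\Omega$. Call its
generator $L_0$. For $\sigma>0$, the resolvent $R_0=(\sigma-L_0)^{-1}$ acts for
each fixed $z$ as $(\sigma+c(z)-a(z)A)^{-1}$. Hence $\|cR_0\|\le1$ and
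$\|WR_0\|\le1/2$ on every $L^q$, $1\le q<\infty$. So $L=L_0+W$, with the domain
of $L_0$, has the resolvent
\[
(\sigma-L)^{-1}=R_0\sum_{j\ge0}(WR_0)^j .
\]
These resolvents preserve positivity, agree for different $q$, and are
self-adjoint on $L^2$. If $0\le f\in L^1$ and $u=(\sigma-L)^{-1}f$, then the
invariance of $e^r\,dr$ and \eqref{schur} give
\[
\int_\Omega Lu=\int_\Omega(W1-c)u\le0 .
\]
Thus $\sigma(\sigma-L)^{-1}$ is a contraction on $L^1$. By symmetry and
interpolation, it is a contraction on every $L^q$. The Hille--Yosida theorem
shows that $L$ generates a symmetric Markov semigroup.

\smallskip
\emph{Step 5: the eigenfunctions.} We may assume that $K$ was chosen so large
that $\int e^{(p+2)d(s,z)}|\KK(s,z)|^p\,\nu(dz)<\infty$. Then \eqref{ratio}
and the Lipschitz bounds show that $F_s$ and $|z|^\gamma F_s$ belong to $L^p$,
and that
\[
\|F_s\|_p\le C(\re s)^{-K/2}\delta(s)^{-1/p}.
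\]
Define $V(s^\gamma)=F_s\otimes g\otimes\omega$. This function of
$\lambda=s^\gamma$ is nonzero, pointwise holomorphic and locally bounded in
$L^p(\Omega)$, so it is holomorphic with values in $L^p(\Omega)$. Each $e_z$
lies in the domain of $A$ on $L^p(e^r\,dr)$, since $e_z,e_z',e_z''$ belong to
that space. By \eqref{approx}, $(aA-c)F_s\in L^p$. Hence
$V(\lambda)\in D(L_0)=D(L)$, and \eqref{exact} and \eqref{lift} give
$LV(\lambda)=-\lambda V(\lambda)$. Finally, if $|s|\ge1$, then
\[
\re s\ge\delta(s)\ge(\varphi-|\arg\lambda|)/\varphi ,
\]
which gives the stated bound with $N=K/2+1$.
\end{proof}

We can now determine the exact range of equivalence for reversible processes.

\begin{theorem}\label{range}
Let $1\le p<\infty$. The problems \eqref{frac} and \eqref{high} are equivalent
on $L^p$ for every symmetric Markov semigroup if and only if
\[
\arcsin|1-2/p|<\kappa(\beta).
\]
\end{theorem}

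\begin{proof}
The generator has angle at most $\varphi_p$, so Corollary \ref{angle} gives
sufficiency. Suppose that $\varphi_p\ge\kappa(\beta)$. Then $p\ne2$. If $p>1$,
apply Lemma \ref{eigen} to the semigroup of Theorem \ref{family}. If $p=1$,
then $\kappa(\beta)\le\pi/2$, and the Ornstein--Uhlenbeck semigroup of Theorem
\ref{diffusion} is a counterexample.
\end{proof}

\begin{corollary}
The Brownian time problem
\[
\frac{\partial u}{\partial t}=\frac{Lf}{\sqrt{\pi t}}+L^2u;\qquad u(0)=f
\]
is equivalent to the fractional Cauchy problem of order $1/2$, for every
symmetric Markov generator $L$ on $L^p$, if and only if
\[
4-2\sqrt2<p<4+2\sqrt2 .
\]
For $\beta=1/3$, the corresponding range is $1<p<\infty$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{range} with $\kappa(1/2)=\pi/4$ and $\kappa(1/3)=\pi/2$.
\end{proof}

\begin{remark}
Whenever $\kappa(\beta)\le\pi/2$, there is a $p$ with
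$\varphi_p=\kappa(\beta)$. Hence the strict inequality in Corollary
\ref{angle} cannot be relaxed for any $\beta$, even among symmetric Markov
generators.
\end{remark}

Two questions are left open. The process in Theorem \ref{family} has jumps and
killing, and we do not know whether the range in Theorem \ref{range} becomes
larger for conservative symmetric diffusions. Also, Theorem \ref{criterion}
characterizes uniqueness on finite time intervals. Our positive results imply
uniqueness on $[0,\infty)$, and our Markov counterexamples are global in time,
but we have not characterized the semigroups for which uniqueness holds only
among global solutions.

\end{document}
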